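\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries\boldmath #1}\par\nopagebreak}
\newcommand{\Part}[1]{\par\bigskip\begin{center}\bfseries #1\end{center}\nopagebreak}
\newenvironment{result}[1]{\par\medskip\noindent{\bfseries #1.}\ \itshape}{\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Lipschitz rigidity of Hopf fibrations\\[4pt] without the Hopf invariant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
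\end{center}

\Part{Abstract}

DeTurck, Gluck and Storm characterized the Hopf projections as the maps of least Lipschitz constant among those of nonzero Hopf invariant. We replace the hypothesis on the Hopf invariant by homotopical nontriviality, allow the domain to be a round sphere of any higher dimension, and include as targets all spheres of dimension at least two and the Cayley plane. The least constant is still attained only by the Hopf projections.

We also characterize the three Hopf fibrations over spheres among maps to arbitrary Riemannian manifolds, and give explicit lower bounds for the Lipschitz constants of other maps. The main topological tool says that a map from a sphere to a manifold of lower dimension has a fibre which positively spans a large linear subspace.

\Part{Introduction and statement of results.}

The Hopf projections
$$S^{2n+1}\to\C\PP^n,\qquad S^{4n+3}\to\HH\PP^n,\qquad S^{15}\to S^8(1/2)$$
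are Riemannian submersions from unit spheres onto spaces of diameter $\pi/2$, so their Lipschitz constant is $1$. DeTurck, Gluck and Storm [2010] proved that a map $f$ between the same spaces with nonzero Hopf invariant has $\Lip f\ge1$. Equality holds only when $f$ is \emph{isometric} to the Hopf projection, that is, agrees with it up to isometries of domain and range.

Their proof rests on the linking of fibres. As they point out, there are nontrivial homotopy classes which linking does not detect, such as those in the summands $\Z_{12}\subset\pi_7(S^4)$ and $\Z_{120}\subset\pi_{15}(S^8)$. Maps from spheres of higher dimension are also outside its scope. Our first theorem covers all of these.

Throughout, $S^m$ is the unit sphere, and a continuous map is \emph{essential} if it is not homotopic to a constant. Projective spaces carry their symmetric metrics of diameter $\pi/2$.

\begin{result}{Theorem A}
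Let $n\ge2$, and let $f$ be an essential map of one of the following kinds:
$$\begin{array}{llcll}
S^m\to S^n(1/2), & m\ge 2n-1, &\qquad& S^m\to\C\PP^n, & m\ge 2n+1,\\[3pt]
S^m\to\HH\PP^n, & m\ge 4n+3, && S^m\to\OO\PP^2, & m\ge 23.
\end{array}$$
Then $\Lip f\ge1$, and equality holds precisely when $f$ is isometric to a Hopf projection.
\end{result}

The projective lines $\C\PP^1$, $\HH\PP^1$ and $\OO\PP^1$ occur here as spheres. Let $N$ be the dimension of the target, and put $d=n,2,4,8$ in the four cases. The hypothesis then reads $m\ge N+d-1$. By the Arzel\`a--Ascoli theorem, for each such $m$ and each target there is an $\eps>0$ with the following property: every essential map with $\Lip f<1+\eps$ is homotopic to a map isometric to a Hopf projection.

The theorem compares with earlier work as follows.
\begin{enumerate}
\item[(1)] The inequality $\Lip f\ge1$ follows, for every $m>N$, from the Borsuk--Ulam theorem for maps to manifolds. The content of Theorem A is the case of equality. For spherical targets, the least Lipschitz constant in a homotopy class was studied by Olivier [1966], Lawson [1968], Roitberg [1975], and Peng and Tang [2002]. Wen [2014] proved a uniqueness theorem of this kind for the multiplication maps of $S^1$, $S^3$ and $S^7$.
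\item[(2)] Geometric flows give lower bounds for all essential maps. After rescaling the target, the criteria of Tsai, Tsui and Wang [2023] (see also Lee and Wan [2023]) yield
\begin{equation}\label{flow}
(\Lip f)^2\ge\frac{2m-n-1}{4(n-1)}\ \ \text{for spheres},\qquad
(\Lip f)^2\ge\frac{m-1}{N+3d-4}\ \ \text{in general}.
\end{equation}
These bounds exceed $1$ only when $m>(5n-3)/2$ and $m>N+3d-3$, respectively. Theorem A gives $\Lip f>1$ as soon as $m>N+d-1$, and the Hopf projections show that this threshold is exact.
\item[(3)] The hypothesis $m\ge N+d-1$ cannot in general be weakened by one. The suspensions $S^4\to S^3(1/2)$, $S^8\to S^5(1/2)$ and $S^{16}\to S^9(1/2)$ of the Hopf maps are essential and have Lipschitz constant $1$.
\end{enumerate}

The spherical case of Theorem A is an instance of a result in which nothing is assumed about the topology or curvature of the target.

\begin{result}{Theorem B}
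Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, let $m\ge2n-1$, and let $f\colon S^m\to M$ satisfy $\Lip f\le1$. Then either $f$ is homotopic to a map into an open ball of radius $\pi/2$, or else $n\in\{2,4,8\}$, $m=2n-1$, $M$ is isometric to $S^n(1/2)$, and $f$ is isometric to the Hopf projection.
\end{result}

If the injectivity radius of $M$ is at least $\pi/2$, the first alternative says that $f$ is null-homotopic.

The next theorem makes the gap above $1$ explicit for maps to spheres.

\begin{result}{Theorem C}
If $n\ge 2$ and $m\ge2n+2$, then every essential map $f\colon S^m\to S^n(1/2)$ satisfies
$$\Lip f\ \ge\ \frac{\pi}{4\arcsin\sqrt{(n+1)/(m+1)}}\ >\ 1 .$$
\end{result}

When $n\ge10$, this improves on \eqref{flow} for every such $m$.

The last theorem goes below the Hopf dimension for quaternionic targets.

\begin{result}{Theorem D}
If $5\le m<4n+3$, then every essential map $f\colon S^m\to\HH\PP^n$ satisfies $\Lip f>\sqrt{(m-2)/8}$. Consequently, the conclusion of Theorem A holds for maps $S^m\to\HH\PP^n$ for all $m\ge10$ and all $n$.
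\end{result}

\head{What remains open.}

One would like to know all essential maps with Lipschitz constant $1$ in the whole range $m>N$. Theorems A and D determine them for every $\C\PP^n$, and for every $\HH\PP^n$ with $n\ge2$, apart from the single case $S^9\to\HH\PP^2$. We do not settle that case, or the range $17\le m\le22$ for $\OO\PP^2$. Nor do we classify such maps to $S^n(1/2)$ for $n<m<2n-1$, where the suspensions above show that the answer is different.

\Part{PART I. PROOF OF THEOREM B, AND OF THEOREM A\\ FOR MAPS TO SPHERES.}

\head{Statement of the Key Lemma.}

A nonempty finite set $A\subset S^m$ is \emph{balanced} if $\sum_{a\in A}\lambda_a a=0$ for some positive weights $\lambda_a$. Its \emph{rank} is the dimension of its linear span. The unit sphere of a subspace $L\subset\R^{m+1}$ is written $S(L)$. For $x\in S(L)$, let
$$D_x=\{x\cos t+z\sin t\ :\ z\in S(L^\perp),\ 0\le t<\pi/2\}$$
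be the open hemisphere normal to $S(L)$ at $x$.

\begin{result}{Key Lemma}
Let $f$ be a continuous map from $S^m$ to a closed manifold of dimension $N\ge1$, and suppose that $k=m-N\ge1$. Then $f$ has a fibre which satisfies one of the following.
\begin{enumerate}
\item[(a)] It contains a balanced set of rank at least $k+2$.
\item[(b)] It contains a great $k$-sphere as a proper subset.
\item[(c)] It is a great $k$-sphere $S(L)$, and for each $x\in S(L)$ the restriction of $f$ to the $N$-cell $D_x$ has odd local degree at $x$.
\end{enumerate}
\end{result}

We assume this for now and prove it in Part III.

\head{Rigid points.}

Let $M$ be a closed connected Riemannian manifold, and let $f\colon S^m\to M$ satisfy $\Lip f\le1$. Write $B(y)$ for the open ball of radius $\pi/2$ about $y\in M$. Suppose that $f^{-1}(y)$ contains a balanced set $A$, with weights $\lambda_a$ and span $L$.

A point of $S^m$ outside $L^\perp$ has positive inner product with some $a\in A$, and so is mapped into $B(y)$. Hence the compact set $Z=S^m-f^{-1}(B(y))$ lies in $S(L^\perp)$, and $\dist(f(z),y)=\pi/2$ for $z\in Z$. This way of locating the inverse image of the points far from $y$ is taken from DeTurck, Gluck and Storm.

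Let $z\in Z$ and $x\in S(L)\cap f^{-1}(y)$. The quarter circle $z\cos t+x\sin t$, $0\le t\le\pi/2$, is mapped to a unit speed minimizing geodesic from $f(z)$ to $y$. Call its initial velocity $v_z(x)$. Comparing two such quarter circles as $t\to0$ gives $|v_z(x)-v_z(x')|\le|x-x'|$, that is,
\begin{equation}\label{gram}
\ip{v_z(x)}{v_z(x')}\ \ge\ \ip{x}{x'} .
\end{equation}
We call a point $z\in S^m$ \emph{rigid} if $z\in Z$ and $\sum\lambda_a v_z(a)=0$.

\begin{result}{Lemma E}
\begin{enumerate}
\item[(1)] If $z$ is rigid, there is a linear isometric embedding $T_z\colon L\to T_{f(z)}M$ such that $v_z(x)=T_zx$ for all $x\in S(L)\cap f^{-1}(y)$.
\item[(2)] The map $f$ is homotopic, relative to $S(L)$, to a map $f'$ which sends every nonrigid point into $B(y)$.
\end{enumerate}
\end{result}

\noindent\emph{Proof.} Part (1) is the comparison of Gram matrices familiar from Kirszbraun's theorem. For $x\in S(L)\cap f^{-1}(y)$ we have
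$$\sum_a\lambda_a\big(\ip{v_z(a)}{v_z(x)}-\ip{a}{x}\big)=0,$$
so by \eqref{gram} every term vanishes. Letting $x$ run over $A$, we see that $a\mapsto v_z(a)$ extends to a linear isometric embedding $T_z$ of $L$. For general $x$ we get $\ip{T_z\xi}{v_z(x)}=\ip{\xi}{x}$ for all $\xi\in L$. Taking $\xi=x$ gives $v_z(x)=T_zx$.

For part (2), fix $\tau\in(0,\pi/4)$ with $2\tau$ less than the injectivity radius of $M$. For $p$ near $Z$ and $a\in A$, go a distance $\tau$ from $p$ along the shortest arc to $a$, and let $q_a(p)$ be the image under $f$ of the point reached. On $Z$ we have $\dist(f(p),q_a(p))=\tau$. So $Z$ has a compact neighborhood $W$, disjoint from $S(L)$, on which
$$\pi/4<\dist(p,a)<3\pi/4\qquad\text{and}\qquad \tau/2\le\dist(f(p),q_a(p))\le\tau$$
for all $a\in A$. Let $u_a(p)$ be the unit vector at $f(p)$ pointing toward $q_a(p)$. It depends continuously on $p\in W$, and equals $v_p(a)$ for $p\in Z$.

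The distance function of $M$ is smooth, with bounded Hessian, where its value lies between $\tau/4$ and $5\tau/4$. Also $\dist(f(p),q_a(p))+\dist(q_a(p),y)\le\dist(p,a)$. Hence there is a constant $c>0$ such that
\begin{equation}\label{var}
\dist(\exp_{f(p)}\xi,\,y)\ \le\ \dist(p,a)-\ip{\xi}{u_a(p)}+c|\xi|^2
\end{equation}
for all $p\in W$, $a\in A$ and $|\xi|\le\tau/4$.

We will average \eqref{var} over $A$. Let $\mu_a(p)$ be the positive weights with sum $1$ which are proportional to
$$\lambda_a\,\frac{\ip pa}{\arcsin\ip pa},$$
where the fraction is read as $1$ when $\ip pa=0$. These weights are continuous in $p$. Since $\dist(p,a)=\pi/2-\arcsin\ip pa$ and $\sum\lambda_a a=0$, they satisfy $\sum\mu_a(p)\dist(p,a)=\pi/2$. Put
$$w(p)=\sum_a\mu_a(p)\,u_a(p).$$
Then $|w|\le1$, and a point of $Z$ is rigid exactly when $w$ vanishes there.

Choose a continuous function $\chi$ on $S^m$ which is positive on $Z$, is supported in the interior of $W$, and satisfies $0\le\chi\le\min(\tau/4,\,1/(2c))$. Define $f'(p)=\exp_{f(p)}(\chi(p)w(p))$ on $W$, and $f'=f$ elsewhere. This map is homotopic to $f$ relative to $S(L)$. Averaging \eqref{var} with $\xi=\chi w$ gives
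$$\dist(f'(p),y)\ \le\ \frac\pi2-\chi|w|^2+c\chi^2|w|^2\ \le\ \frac\pi2-\frac12\chi|w|^2\qquad(p\in W).$$
So $f'(p)\in B(y)$ wherever $\chi w\ne0$. Any other nonrigid point lies outside $Z$, and there $f'(p)=f(p)\in B(y)$. \hfill$\square$

\head{Fibres which contain great spheres.}

When all of $S(L)$ lies in $f^{-1}(y)$, we take $A$ to consist of an orthonormal basis of $L$ and its negatives. For $z\in S(L^\perp)$, let $E_z$ be the closed hemisphere with center $z$ and boundary $S(L)$. The restriction of $f$ to $E_z$ represents an element of $\pi_l(M,y)$, where $l=\dim L$.

\begin{result}{Lemma F}
Suppose that $S(L)\subset f^{-1}(y)$, that $\dim L^\perp\ge2$, and that $B(y)$ is contractible. If some $f|E_z$ represents a nonzero element of $\pi_l(M,y)$, then every point of $S(L^\perp)$ is rigid.
\end{result}

\noindent\emph{Proof.} The element does not depend on $z$, because $S(L^\perp)$ is connected. If some $z\in S(L^\perp)$ were not rigid, then $E_z$ would contain no rigid point. The map $f'$ of Lemma E would take $E_z$ into $B(y)$, and the element would be zero. \hfill$\square$

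We will use the following standard fact twice.

\begin{result}{Lemma G}
A surjection $g$ between unit spheres with $\Lip g\le1$ is the restriction of a linear isometry.
\end{result}

\noindent\emph{Proof.} Given $z$, choose $z'$ with $g(z')=-g(z)$. Then $\dist(z,z')\ge\pi$, so $z'=-z$ and $g$ is odd. The inequality $\ip{g(z_1)}{g(z_2)}\ge\ip{z_1}{z_2}$, applied to $\pm z_2$, is therefore an equality. \hfill$\square$

\head{Plan of the proof of Theorem B.}

Let $f$ and $M$ be as in Theorem B, and assume that $f$ is not homotopic to a map into any ball $B(y)$. By Lemma E, every balanced subset of a fibre then has a rigid point. We use this to determine $m$, to express $f$ in polar coordinates, and to show that the resulting formula is bilinear. The metric on $M$ is identified last.

\head{Step 1. We have $m=2n-1$, and some fibre contains a great $(n-1)$-sphere.}

By Lemma E(1), a balanced subset of a fibre has rank at most $n$. Since $k=m-n\ge n-1$, case (a) of the Key Lemma cannot occur. So some fibre $f^{-1}(y)$ contains a great $k$-sphere $S(L)$, and $k+1\le n$. Thus $m=2n-1$ and $\dim L=\dim L^\perp=n$.

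\head{Step 2. The map $f$ in polar coordinates.}

Let $z_0\in S(L^\perp)$ be rigid, and put $y'=f(z_0)$. The map $T_{z_0}\colon L\to T_{y'}M$ is onto. So every unit speed geodesic from $y'$ reaches $y$ at time $\pi/2$ and minimizes up to that time. These geodesics meet only at their ends, and none minimizes beyond $y$. They therefore cover $M$, and $f$ induces a homeomorphism from $E_{z_0}/\partial E_{z_0}$ onto $M$. Write
$$[t,v]=\exp_{y'}(tv),\qquad 0\le t\le\pi/2,\quad |v|=1 .$$
The ball $B(y)=M-\{y'\}$ is contractible. By Lemma F every $z\in S(L^\perp)$ is rigid. Hence $f(z)=y'$, and
\begin{equation}\label{polar}
f(z\cos t+x\sin t)=[t,\,T_zx]\qquad\text{for } x\in S(L),\ z\in S(L^\perp).
\end{equation}

Now $f^{-1}(y')$ contains $S(L^\perp)$, and the same argument applies with $L$ and $L^\perp$ exchanged. It shows that, for each $x\in S(L)$, the hemisphere with center $x$ and boundary $S(L^\perp)$ is mapped onto $M$. So for each $x$, the map $z\mapsto T_zx$ is onto the unit sphere of $T_{y'}M$.

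\head{Step 3. The vector $T_zx$ is linear in $z$.}

Every point $[t,v]$ has a point $[s,w]$ at distance at least $\pi/2$ from it, since otherwise $M$ itself would be an open ball of radius $\pi/2$. The paths joining these points through $y'$ and through $y$ have lengths $t+s$ and $\pi-t-s$. So $s=\pi/2-t$, and the path through $y'$ is minimizing. For $0<t<\pi/2$ this forces $w=-v$. Thus
\begin{equation}\label{anti}
\dist\big([t,v],\,[\pi/2-t,-v]\big)=\pi/2\qquad\text{for all $t$ and $v$.}
\end{equation}

Fix $v$, and define $g_v\colon S(L^\perp)\to S(L)$ by $g_v(z)=T_z^{-1}v$. By the end of Step 2, $g_v$ is onto. By \eqref{polar}, the points $(z+g_v(z))/\sqrt2$ and $(z'-g_v(z'))/\sqrt2$ are mapped to $[\pi/4,v]$ and $[\pi/4,-v]$. By \eqref{anti} they are at least $\pi/2$ apart, which says that
$$\ip z{z'}\le\ip{g_v(z)}{g_v(z')} .$$
So $\Lip g_v\le1$, and $g_v$ is linear by Lemma G. Since $\ip{T_zx}{v}=\ip{x}{g_v(z)}$, the map $(x,z)\mapsto T_zx$ extends to a bilinear map $\beta\colon L\times L^\perp\to T_{y'}M$ with $|\beta(x,z)|=|x|\,|z|$.

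\head{Step 4. The metric is round and $f$ is the Hopf projection.}

By the theorem of Hurwitz [1898], $n$ is $2$, $4$ or $8$, and the three spaces can be identified isometrically with $\C$, $\HH$ or $\OO$ so that $\beta(x,z)=x\bar z$. The Hopf projection $h\colon S^{2n-1}\to S^n(1/2)$ is
$$h(z\cos t+x\sin t)=\tfrac12(\cos2t,\ x\bar z\,\sin2t).$$
So \eqref{polar} says that $f=\varphi\circ h$, where $\varphi$ is the bijection $\frac12(\cos2t,\,v\sin2t)\mapsto[t,v]$.

Any two points of $S^n(1/2)$ have lifts under $h$ which are the same distance apart, so $\Lip\varphi\le1$. For $p,q\in S^n(1/2)$, equation \eqref{anti} gives
\begin{align*}
\pi/2=\dist(\varphi(p),\varphi(-p))&\le\dist(\varphi(p),\varphi(q))+\dist(\varphi(q),\varphi(-p))\\
&\le\dist(p,q)+\dist(q,-p)=\pi/2 .
\end{align*}
Equality holds throughout, so $\varphi$ is an isometry. Theorem B is proved.

Open balls of radius $\pi/2$ in $S^n(1/2)$ are contractible, so Theorem A for maps to spheres follows.

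\Part{PART II. PROOF OF THEOREM A FOR MAPS TO\\ PROJECTIVE SPACES.}

\head{Geometry of the target.}

Let $M=\K\PP^n$ with $n\ge2$, where $\K$ is $\C$, $\HH$ or $\OO$, and $n=2$ in the last case. Put $d=\dim_\R\K$ and $N=dn$. We need the following facts, for which see Besse [1978, Chapter 3].
\begin{itemize}
\item Each ball $B(y)$ is an open cell, on which $\exp_y$ provides coordinates.
\item The minimizing geodesics between two points at distance $\pi/2$ fill out a projective line. This is a totally geodesic copy of $S^d(1/2)$, and it is nonzero in $\pi_d(M)$.
\item There is a linear isometry $T_yM\cong\K^n$ under which the tangent spaces of the projective lines through $y$ are the $\K$-lines. For $\C$ and $\HH$ these are the subspaces $v\K$. For $\OO$ they are the subspaces $\{(u,cu):u\in\OO\}$ with $c\in\OO$, together with $0\times\OO$.
\end{itemize}

Let $f\colon S^m\to M$ be essential, with $\Lip f\le1$ and $k=m-N\ge d-1$. We must show that $f$ is isometric to a Hopf projection.

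\head{Step 1. We have $k=d-1$.}

By Lemma E, every balanced subset $A$ of a fibre $f^{-1}(y)$ has a rigid point $z$. The vectors $T_za$, for $a\in A$, are all tangent to the projective line through $f(z)$ and $y$. So the rank of $A$ is at most $d\le k+1$, and case (a) of the Key Lemma cannot occur. Some fibre therefore contains a great $k$-sphere, and so $k+1=d$.

\head{Step 2. Case (c) of the Key Lemma holds.}

Let $f^{-1}(y)$ be any fibre containing a great $k$-sphere $S(L)$. Then $\dim L=d$ and $\dim L^\perp=N$. If $z$ is rigid, $f$ maps $E_z/\partial E_z$ homeomorphically onto a projective line. By Lemma F, all points of $S(L^\perp)$ are rigid. So every quarter circle from $S(L)$ to $S(L^\perp)$ is mapped to a minimizing geodesic starting at $y$, and we can write
\begin{equation}\label{exp}
f(x\cos t+z\sin t)=\exp_y\big(t\,F(x,z)\big),\qquad F\colon S(L)\times S(L^\perp)\to S(T_yM).
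\end{equation}
In a round sphere, the initial and final velocities of the geodesics between two antipodal points correspond under a linear isometry. So by Lemma E(1), each map $x\mapsto F(x,z)$ extends to a linear isometry from $L$ onto a $\K$-line.

Formula \eqref{exp} shows that $f^{-1}(y)=S(L)$. Thus case (b) never occurs, and we may choose $y$ as in case (c).

\head{Step 3. The map $F$ is bilinear.}

Fix $x\in S(L)$. The map $z\mapsto F(x,z)$ between unit $(N-1)$-spheres has Lipschitz constant at most $1$, by the argument which gave \eqref{gram}. By \eqref{exp}, its degree is the local degree of $f|D_x$ at $x$, which is odd. So it is onto, and by Lemma G it is a linear isometry. Hence $F$ extends to a bilinear map $L\times L^\perp\to T_yM$.

Fix $e\in S(L)$, and use $z\mapsto F(e,z)$ to identify $L^\perp$ with $T_yM=\K^n$. Then for each $x\in L$, the real linear map $\Phi_x(z)=F(x,z)$ takes every $\K$-line into itself.

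\head{Step 4. Identification of $f$.}

Suppose that $\K$ is $\C$ or $\HH$, and write $\Phi_x(z)=z\,c_z$ for $z\neq0$. If $z$ and $z'$ are independent over $\K$, additivity gives $c_z=c_{z+z'}=c_{z'}$. Since $n\ge2$, the scalar $c_z$ does not depend on $z$. So $F(x,z)=z\,c(x)$ for a linear isometry $c\colon L\to\K$. In homogeneous coordinates with $y=[1:0]$, formula \eqref{exp} becomes
$$f(x\cos t+z\sin t)=[\cos t:z\,c(x)\sin t]=[\,\overline{c(x)}\cos t:z\sin t\,].$$
This is the Hopf projection, preceded by a linear isometry $L\oplus L^\perp\to\K\oplus\K^n$.

Suppose instead that $\K=\OO$. Since $\Phi_x$ preserves the two coordinate lines and the diagonal, it has the form $(u,w)\mapsto(\phi u,\phi w)$. Since it preserves the other lines, $\phi(cu)=c\,\phi(u)$ for all $c,u\in\OO$. With $b=\phi(1)$, this gives $\phi(u)=ub$ and $(cu)b=c(ub)$ for all $c$ and $u$. Only real octonions $b$ have this property. So $F(x,z)\in\R z$ for all $x$, whereas these vectors fill an $8$-dimensional space. Hence no such $f$ exists.

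All cases of Theorem A are now established, subject to the Key Lemma.

\Part{PART III. PROOF OF THE KEY LEMMA.}

It is well known that a map from a sphere to a space of lower dimension has a fibre lying in no open hemisphere; see Akopyan, Karasev and Volovikov [2012] for results of this type. To control the rank, we study the cohomology of the convex hulls of the fibres near the origin.

\head{Set up.}

Let $f\colon S^m\to M$ be as in the Key Lemma, and suppose that no fibre satisfies (a), (b) or (c). All cohomology is \v Cech cohomology with $\Z_2$ coefficients.

Let $D$ be the closed unit ball of $\R^{m+1}$, and let $C_y\subset D$ be the convex hull of $f^{-1}(y)$, which may be empty. Note that $C_y\cap S^m=f^{-1}(y)$. By Carath\'eodory's theorem, the set
$$X=\{(y,p)\in M\times D\ :\ p\in C_y\}$$
is compact. Let $\mathcal C$ be the family of all nonempty compact convex sets which are contained in some $C_y$. Since $X$ is compact, $\mathcal C$ is compact in the Hausdorff metric. Our assumptions have two consequences.
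\begin{itemize}
\item If $C\in\mathcal C$ has the origin in its relative interior, then $\dim C\le k+1$. Indeed, $C$ contains $\pm\eps e_i$ for a basis $e_i$ of its span. Write these points as convex combinations of points of one fibre and add. This produces a balanced set of rank at least $\dim C$.
\item If $C\in\mathcal C$ equals $D\cap L$ for a subspace $L$ of dimension $k+1$, then $S(L)$ is an entire fibre, because (b) fails. We call such a set $C$ a \emph{great disk}.
\end{itemize}

For a compact convex set $C\subset D$ and $0<r\le1$, put
$$C[r]=\{p\in C:|p|\ge r\},\qquad H^q_r(C)=H^q(C,C[r]).$$
For $r\le s$ there is a natural map $H^q_r(C)\to H^q_s(C)$.

\head{Step 1. A single convex set.}

We claim that each $C\in\mathcal C$ has the following properties.
\begin{enumerate}
\item[(i)] For each $s\in(0,1]$ there is an $r\in(0,s)$ such that $H^q_r(C)\to H^q_s(C)$ is zero for all $q\ge k+2$.
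\item[(ii)] If $C$ is not a great disk, there are $0<r<s<1$ such that $H^{k+1}_r(C)\to H^{k+1}_s(C)$ is zero.
\end{enumerate}

Suppose first that the origin is not in the relative interior of $C$. Choose a point $c$ which is, and let $E$ be the union of $\{c\}$ and the segments from $c$ to the points of $C[s]$. This set is compact and contractible, and it misses the origin. So $C[s]\subset E\subset C[r]$ for small $r$. In every degree, the natural map then factors through $H^q(C,E)=0$.

Suppose next that the origin is in the relative interior of $C$, and let $L$ be the span of $C$. For small $r$ we have $H^q_r(C)\cong H^q(L,L-\{0\})$, which vanishes unless $q=\dim L\le k+1$. This proves (i), and it proves (ii) unless $\dim L=k+1$. In that case, if $C$ is not a great disk, it omits a unit vector $e\in L$. For $s$ near $1$, the set $C[s]$ misses the ray $\rho=[0,\infty)e$. The natural map then factors through $H^{k+1}(L,L-\rho)=0$.

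\head{Step 2. Uniformity over the fibres.}

For a subspace $L$ of dimension $k+1$, let $\theta_L$ be the generator of $H^k(S^m-L^\perp)\cong\Z_2$. If $f^{-1}(y)$ misses $L^\perp$, then restriction and coboundary give a class $\delta\theta_L\in H^{k+1}_1(C_y)$. We claim the following.
\begin{enumerate}
\item[(I)] For each $s\in(0,1]$ there is an $r\in(0,s)$ such that $H^q_r(C_y)\to H^q_s(C_y)$ is zero for all $y\in M$ and all $q\ge k+2$.
\item[(II)] There are a number $r\in(0,1)$, finitely many fibres $f^{-1}(y_j)=S(L_j)$ which are great $k$-spheres, and open cells $O_j\ni y_j$ with $f^{-1}(O_j)\cap L_j^\perp=\emptyset$, having this property. For each $y$, the image of $H^{k+1}_r(C_y)\to H^{k+1}_1(C_y)$ is either zero, or is spanned by $\delta\theta_{L_j}$ for some $j$ with $y\in O_j$.
\end{enumerate}

Let $C$ and $C'$ be compact convex sets in $D$ at Hausdorff distance at most $\eta$. The nearest point maps $P\colon C'\to C$ and $P'\colon C\to C'$ move points by at most $\eta$. The straight line homotopy from $P'P$ to the identity stays in $C'$ and moves points by at most $2\eta$. So for $\eta<r\le s\le1-\eta$, the natural map for $C'$ factors as
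\begin{equation}\label{factor}
H^q_{r-\eta}(C')\xrightarrow{\ P'^*\ }H^q_r(C)\longrightarrow H^q_s(C)\xrightarrow{\ P^*\ }H^q_{s+\eta}(C').
\end{equation}

To prove (I), apply (i) with $s/2$ in place of $s$. By \eqref{factor}, each $C\in\mathcal C$ has a neighborhood on which a single value of $r$ works for $s$. Cover $\mathcal C$ by finitely many of these neighborhoods and take the least $r$.

To prove (II), first let $C\in\mathcal C$ not be a great disk. By (ii) and \eqref{factor}, there is an $r$ such that $H^{k+1}_r(C')\to H^{k+1}_1(C')$ is zero for all $C'$ near $C$.

Now let $C=D\cap L$ be a great disk, with $S(L)=f^{-1}(y_0)$. Choose an open cell $O\ni y_0$ whose inverse image misses $L^\perp$. If $C_y$ is within $\eta$ of $C$, then $f^{-1}(y)$ is nonempty and close to $S(L)$. So for small $\eta<1/4$, every such $y$ lies in $O$. Apply \eqref{factor} with $r=s=1/2$. Here $P$ is orthogonal projection to $L$, and $H^{k+1}_{1/2}(C)$ is generated by the coboundary of the generator of $H^k(C[1/2])$. So the image of $H^{k+1}_{1/4}(C_y)\to H^{k+1}_1(C_y)$ lies in the span of $\delta\theta_L$. A finite cover of $\mathcal C$ now gives (II).

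\head{Step 3. A nonzero class on $X$.}

Put $X[r]=\{(y,p)\in X:|p|\ge r\}$. Then $X[1]$ is the graph of $f$, which we identify with $S^m$. Let
$$U_r\in H^{m+1}(X,X[r])$$
be the pullback of the generator of $H^{m+1}(D,D[r])$. For $r\le s$, the natural map takes $U_r$ to $U_s$.

The projection $\pi\colon X\to f(S^m)$ has nonempty convex fibres. By the Vietoris--Begle theorem, $H^m(X)\cong H^m(f(S^m))$, and this vanishes because $m>N$. So the coboundary $\delta\colon H^m(S^m)\to H^{m+1}(X,X[1])$ is injective. It takes the generator to $U_1$, and therefore $U_1\ne0$.

\head{Step 4. The same class is zero.}

We use the Leray spectral sequence of the compact pair $(X,X[r])$ over $M$ (Bredon [1997, Chapter IV]):
$$E_2^{i,q}=H^i(M;\mathcal H^q_r)\ \Longrightarrow\ H^{i+q}(X,X[r]).$$
The sheaf $\mathcal H^q_r$ has stalks $H^q_r(C_y)$, and the sequence is natural in $r$. The cohomology of $M$ with coefficients in any sheaf vanishes above degree $N$. So $H^{m+1}(X,X[r])$ has a filtration
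$$F^0\supset F^1\supset\dots\supset F^N\supset F^{N+1}=0,$$
in which $F^i/F^{i+1}$ is a subquotient of $H^i(M;\mathcal H^{m+1-i}_r)$, and $F^N$ is a quotient of $H^N(M;\mathcal H^{k+1}_r)$.

Let $r_N$ be the number $r$ of (II). Using (I), choose successively $r_N>r_{N-1}>\dots>r_0$ so that the sheaf maps $\mathcal H^q_{r_i}\to\mathcal H^q_{r_{i+1}}$ vanish for $q\ge k+2$. If $i<N$, then $m+1-i\ge k+2$, so the passage from $r_i$ to $r_{i+1}$ takes $F^i$ into $F^{i+1}$. It follows that $U_{r_N}\in F^N$. Thus $U_{r_N}$ comes from $H^N(M;\mathcal H^{k+1}_{r_N})$.

The class $\delta\theta_{L_j}\in H^{k+1}(\pi^{-1}(O_j),f^{-1}(O_j))$ defines a section of $\mathcal H^{k+1}_1$ over $O_j$. Together these sections give a sheaf map
$$\bigoplus_j(\Z_2)_{O_j}\longrightarrow\mathcal H^{k+1}_1,$$
where $(\Z_2)_{O_j}$ is the constant sheaf on $O_j$ extended by zero. By (II), its image contains the image of $\mathcal H^{k+1}_{r_N}$. The functor $H^N(M;-)$ is right exact. So $U_1$ is a linear combination of the images of the generators $\omega_j\in H^N_c(O_j)$. By the multiplicative structure of the spectral sequence, these images are
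$$\pi^*\omega_j\cup\delta\theta_{L_j}=\delta\big(f^*\omega_j\cup\theta_{L_j}\big).$$
Here $f^*\omega_j\cup\theta_{L_j}$ has compact support in $f^{-1}(O_j)$, and is regarded as a class in $H^m(S^m)$.

For any $x\in S(L_j)$, the class $\theta_{L_j}$ is Poincar\'e dual in $S^m-L_j^\perp$ to the properly embedded cell $D_x$. Hence
$$\ip{f^*\omega_j\cup\theta_{L_j}}{[S^m]}=\ip{f^*\omega_j}{[D_x]} .$$
Since $x$ is the only point of $D_x$ mapped to $y_j$, the right side is the local degree of $f|D_x$ at $x$, modulo $2$. In particular this parity does not depend on $x$, and it is zero because (c) fails. So $U_1=0$, contrary to Step 3.

The Key Lemma follows, and the proofs of Theorems A and B are complete.

\Part{PART IV. PROOF OF THEOREM C.}

\head{The waist theorem.}

We use the waist theorem of Gromov [2003], as extended to maps into manifolds by Karasev and Volovikov [2011]. It says that a continuous map from $S^j$ to a manifold of dimension $n<j$ has a fibre $K$ such that, for every $\eps>0$, the $\eps$-neighborhood of $K$ has at least the volume of the $\eps$-neighborhood of a great $(j-n)$-sphere.

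Put $\sigma=(n+1)/(m+1)<1/2$, and fix $\lambda$ with
$$1\le\lambda<\frac{\pi}{4\arcsin\sqrt\sigma}.$$
After rescaling the target, it suffices to show that every map $f$ from $S^m$ to the unit sphere $S^n\subset\R^{n+1}$ with $\Lip f\le2\lambda$ is null-homotopic. Let $H_u$ be the closed hemisphere of $S^m$ centered at $u$.

\begin{result}{Lemma H}
If $h\colon S^m\to S^n$ has $\Lip h\le2\lambda$, then for each $u\in S^m$ there is a $y\in S^n$ such that $\ip hy$ has positive mean over both $H_u$ and $H_{-u}$.
\end{result}

\noindent\emph{Proof.} Apply the waist theorem to the restriction of $h$ to the equator $S^{m-1}=\partial H_u$. Let $K\subset S^{m-1}$ be the resulting fibre, and let $y$ be its image. Then $\dist(\cdot,K)\le\pi/2$ on the equator, and the mean of $\cos^2\dist(\cdot,K)$ there is at least $(m-n)/m$, its value for a great $(m-1-n)$-sphere.

For $x=u\sin s+x'\cos s$, with $x'$ on the equator and $|s|\le\pi/2$, we have $\cos\dist(x,K)=\cos s\,\cos\dist(x',K)$. On either hemisphere the variables $s$ and $x'$ are independent, and the mean of $\cos^2s$ is $m/(m+1)$. So the mean of $\sin^2\dist(x,K)$ over either hemisphere is at most $\sigma$.

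The Lipschitz bound gives $\ip{h(x)}y\ge g(\sin^2\dist(x,K))$, where
$$g(\sin^2r)=\cos\big(\min(2\lambda r,\pi)\big),\qquad 0\le r\le\pi/2 .$$
The derivative $g'(\sin^2r)$ equals $-2\lambda\sin(2\lambda r)/\sin(2r)$ while $2\lambda r<\pi$, and is zero afterwards. It is nondecreasing, because $\lambda\ge1$ and $t\cot t$ decreases on $(0,\pi)$. So $g$ is convex and nonincreasing. By Jensen's inequality, both means of $\ip hy$ are at least $g(\sigma)$, which is positive by the choice of $\lambda$. \hfill$\square$

\head{Construction of the null-homotopy.}

For $0\le t\le1$, define $\psi_{u,t}\colon S^m\to H_u$ by first folding $S^m$ onto $H_u$ across the equator, and then multiplying distances from $u$ by $t$ along the meridians. This map has Lipschitz constant at most $1$. Let $b_t(u)\in\R^{n+1}$ be the mean of $f\circ\psi_{u,t}$ over $H_u$. It is continuous in $(t,u)$, and is never zero by Lemma H. So $f=b_0$ is homotopic to $b_1$ in $\R^{n+1}-\{0\}$.

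Now $b_1(u)$ is the mean of $f$ over $H_u$. By Lemma H again, the vectors
$$(1-s)\,b_1(u)+s\,b_1(-u),\qquad 0\le s\le1/2,$$
are nonzero. At $s=1/2$ this vector is the mean of $f$ over $S^m$, which does not depend on $u$. Projecting radially to $S^n$ gives a null-homotopy of $f$, and proves Theorem C.

\Part{PART V. PROOF OF THEOREM D.}

\head{The pulled back bundle.}

Let $m\ge5$, and suppose that $f\colon S^m\to\HH\PP^n$ has $(\Lip f)^2\le(m-2)/8$. Let $P\to S^m$ be the pullback of the principal $S^3$-bundle $S^{4n+3}\to\HH\PP^n$. We will show that $P$ is trivial. Then $f$ lifts to $S^{4n+3}$, and so is null-homotopic if $m<4n+3$.

Identify the Lie algebra of $S^3$ with the imaginary quaternions, with their usual norm. For a connection on $P$ with curvature $\Omega$, let $\Lambda$ be the maximum of $|\Omega(X,Y)|$ over all pairs of unit vectors at all points. Put $\Lambda_0=(m-2)/4$.

On horizontal vectors, the curvature of the standard connection on $S^{4n+3}\to\HH\PP^n$ is $2\operatorname{Im}\sum\bar X_iY_i$, whose norm is at most $2|X||Y|$. We can approximate $f$ by smooth maps with Lipschitz constants at most $\Lip f+\eps$. To do so, embed $\HH\PP^n$ isometrically in a Euclidean space, average $f$ over small rotations of $S^m$, and project back. Thus, for every $\eta>0$, the bundle $P$ has a smooth connection with $\Lambda\le\Lambda_0+\eta$.

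\head{Two inequalities along the Yang--Mills flow.}

On a closed manifold, the Yang--Mills flow from a smooth connection exists for a short time, and continues as long as the curvature stays bounded; see Struwe [1994] and Kelleher [2015, Theorem 3.19]. For other gap theorems proved with this flow, see Dayaprema and Waldron [2025].

By the Weitzenb\"ock formula of Bourguignon and Lawson [1981], the curvature of a connection over $S^m$ evolves by
$$\partial_t\Omega=-\nabla^*\nabla\Omega-2(m-2)\,\Omega-Q,\qquad Q(X,Y)=2\sum_j[\Omega(e_j,X),\Omega(e_j,Y)],$$
where $e_j$ is an orthonormal frame. In any oriented orthonormal basis of the Lie algebra, $\Omega$ is a triple of skew matrices $\Omega_1,\Omega_2,\Omega_3$, each of operator norm at most $\Lambda$. We write $|\Omega|^2=\sum|\Omega_a|^2$, using Hilbert--Schmidt norms.

Since $[i,j]=2k$, we have $Q_1=\pm4(\Omega_2\Omega_3-\Omega_3\Omega_2)$, and cyclically. Hence each $Q_a$ has operator norm at most $8\Lambda^2$, and
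$$|\ip Q\Omega|\le24\,|\tr(\Omega_1\Omega_2\Omega_3)|\le8\Lambda\big(|\Omega_1||\Omega_2|+|\Omega_2||\Omega_3|+|\Omega_3||\Omega_1|\big)\le8\Lambda|\Omega|^2 .$$

The number $\Lambda$ is the maximum of $\ip{\Omega(X,Y)}{\xi}$ over unit vectors $X$, $Y$ and $\xi$. At a maximum, extending these vectors by radial parallel transport shows that $\ip{(\nabla^*\nabla\Omega)(X,Y)}{\xi}\ge0$. We obtain
\begin{align}
\frac{d\Lambda}{dt}&\le8\Lambda(\Lambda-\Lambda_0),\label{sup}\\
(\partial_t-\Delta)|\Omega|^2&\le-2|\nabla\Omega|^2+16(\Lambda-\Lambda_0)|\Omega|^2,\label{energy}
\end{align}
the first in the sense of upper Dini derivatives.

\head{If some connection has $\Lambda<\Lambda_0$, then $P$ is trivial.}

By \eqref{sup}, the flow from such a connection exists for all time, and $\Lambda\to0$. Parallel transport along the meridians from one pole of $S^m$ to the other gives a clutching function $S^{m-1}\to S^3$ for $P$. A lune of angle $\alpha$ has area $2\alpha$, so this function has Lipschitz constant at most $2\Lambda$. Once $2\Lambda<1$ it is not onto, and so $P$ is trivial.

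\head{The borderline case.}

It remains to pass from $\Lambda\le\Lambda_0+\eta$ to $\Lambda<\Lambda_0$. We first show that there is a constant $c>0$, depending only on $m$, such that every connection satisfies
\begin{equation}\label{poincare}
\int|\nabla\Omega|^2\ \ge\ c\int|\Omega|^2 .
\end{equation}
The tensor $G=\sum\Omega_a\otimes\Omega_a$ is a positive semidefinite endomorphism of the bundle of $2$-forms, with rank at most $3$ and trace $|\Omega|^2$. So the norm of its trace-free part $G_0$ is at least a fixed positive multiple of $|\Omega|^2$. Also $|\nabla G_0|\le2|\Omega||\nabla\Omega|$.

For $m\ge5$, the holonomy group $SO(m)$ of $S^m$ acts irreducibly on $2$-forms. So the bundle of their trace-free symmetric endomorphisms has no nonzero parallel section. The Poincar\'e inequality for this fixed bundle then bounds $\int|G_0|$ by a constant times $\int|\nabla G_0|$. The Cauchy--Schwarz inequality now gives \eqref{poincare}.

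Let $T>0$. By \eqref{sup}, if $\eta$ is small enough, the flow from a connection with $\Lambda\le\Lambda_0+\eta$ exists on $[0,T+1]$ and satisfies $16(\Lambda-\Lambda_0)\le c$ there. By \eqref{energy} and \eqref{poincare}, the integral of $|\Omega|^2$ decays at least as fast as $e^{-ct}$. By \eqref{energy}, the function $e^{-ct}|\Omega|^2$ is a subsolution of the heat equation. Therefore
$$\max|\Omega(T+1)|^2\ \le\ c_1\int|\Omega(T)|^2\ \le\ c_2\,e^{-cT},$$
with $c_1$ and $c_2$ depending only on $m$. For large $T$, the connection at time $T+1$ has $\Lambda<\Lambda_0$. So $P$ is trivial, which proves the first assertion of Theorem D.

For $10\le m<4n+3$ that assertion gives $\Lip f>1$ for every essential map, and for $m\ge4n+3$ Theorem A applies. This proves the second assertion.

\Part{REFERENCES}

\begin{description}\setlength{\itemsep}{0pt}
\item[1898] A. Hurwitz, \emph{\"Uber die Composition der quadratischen Formen von beliebig vielen Variablen}, Nachr. Ges. Wiss. G\"ottingen, 309--316.

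\item[1966] R. Olivier, \emph{\"Uber die Dehnung von Sph\"arenabbildungen}, Invent. Math. \textbf{1}, 380--390.

\item[1968] H. B. Lawson, \emph{Stretching phenomena in mappings of spheres}, Proc. Amer. Math. Soc. \textbf{19}, 433--435.

\item[1975] J. Roitberg, \emph{Dilatation phenomena in the homotopy groups of spheres}, Adv. Math. \textbf{15}, 198--206.

\item[1978] A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer-Verlag.

\item[1981] J.-P. Bourguignon and H. B. Lawson, \emph{Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. \textbf{79}, 189--230.

\item[1994] M. Struwe, \emph{The Yang--Mills flow in four dimensions}, Calc. Var. Partial Differential Equations \textbf{2}, 123--150.

\item[1997] G. E. Bredon, \emph{Sheaf theory}, second edition, Springer-Verlag.

\item[2002] C. Peng and Z. Tang, \emph{Dilatation of maps between spheres}, Pacific J. Math. \textbf{204}, 209--222.

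\item[2003] M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13}, 178--215.

\item[2010] D. DeTurck, H. Gluck and P. A. Storm, \emph{Lipschitz minimality of Hopf fibrations and Hopf vector fields}, arXiv:1009.5439.

\item[2011] R. N. Karasev and A. Yu. Volovikov, \emph{Waist of the sphere for maps to manifolds}, arXiv:1102.0647.

\item[2012] A. Akopyan, R. Karasev and A. Volovikov, \emph{Borsuk--Ulam type theorems for metric spaces}, arXiv:1209.1249.

\item[2014] H. Wen, \emph{Lipschitz minimality of the multiplication maps of unit complex, quaternion and octonion numbers}, Algebr. Geom. Topol. \textbf{14}, 407--420.

\item[2015] C. L. Kelleher, \emph{Higher order Yang--Mills flow}, arXiv:1505.07092.

\item[2023] C.-J. Tsai, M.-P. Tsui and M.-T. Wang, \emph{A new monotone quantity in mean curvature flow implying sharp homotopic criteria}, arXiv:2301.09222.

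\item[2023] M.-C. Lee and J. Wan, \emph{Rigidity of contracting map using harmonic map heat flow}, arXiv:2306.12258.

\item[2025] A. Dayaprema and A. Waldron, \emph{Parabolic gap theorems for the Yang--Mills energy}, arXiv:2412.21050.
\end{description}

\end{document}
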